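\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\begin{document}

\title{Self-interaction and horizon condensation in the polarization of the Fulling-Rindler vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known vacuum expectation values (VEVs) for a charged scalar field in the Fulling-Rindler vacuum with toroidally compact dimensions refer to a free field. We extend them to a field with quartic self-interaction, treated self-consistently in the limit of many components. The number $D$ of spatial dimensions, the compactification lengths and the magnetic fluxes are arbitrary. For $D\geq3$ the transverse momenta are cut off at a scale $\Lambda$. We prove that the gap equation has exactly one solution at every coupling $\lambda>0$, and that this solution has no condensate if all transverse dimensions are compact. For $D\geq3$ and weak coupling we find a sharp threshold. In $3+1$ dimensions it is $\lambda\ln^2(\Lambda/\omega_0)=12\pi^4$, where $\omega_0$ is the lowest one-particle energy. Below the threshold the free-field VEVs are recovered. Above it, if some transverse dimension is noncompact, a condensate forms at the horizon although the Minkowski vacuum is symmetric. The field squared, the energy density and the stress along the acceleration are then of order $1/\lambda$. They are expressed through one function that depends on neither $D$ nor the cutoff. In particular, the difference between the Fulling-Rindler and Minkowski values of the field squared changes sign and behaves as $1/(\lambda\xi^2)$ at a small distance $\xi$ from the horizon.
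\end{abstract}

\section{Introduction}

The vacuum of a quantum field is the ground state of a Hamiltonian, and so it depends on the choice of time. In flat spacetime, inertial time selects the Minkowski vacuum, whereas the time of uniformly accelerated observers selects the Fulling-Rindler (FR) vacuum \cite{Full73}. The second state is the flat counterpart of the Boulware vacuum of a black hole. Its local properties have been studied in detail for free fields \cite{Cand77,Saha02}.

Compact dimensions add a dependence on the topology and on the enclosed magnetic fluxes. Using the Hadamard function of \cite{Kota22}, Saharian, Mirzoyan and Torosyan \cite{SMT} obtained the vacuum expectation values (VEVs) of the field squared and the energy-momentum tensor for a free charged scalar field with a general toroidal compactification. They found that the field squared is always smaller in the FR vacuum than in the Minkowski vacuum, and that the difference diverges on the horizon. They also remarked that this polarization may destabilize an interacting theory. This leaves open whether the interacting FR vacuum exists, when the free-field VEVs approximate it, and what replaces them otherwise.

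Several earlier works bear on these questions. Diakonov and Bazarov \cite{Diak23} found that states of a conformal $\lambda\varphi^4$ field below the Unruh temperature are unstable. Beni\'c and Fukushima \cite{Beni15} studied a one-loop equation for a condensate already present in the Minkowski vacuum, and found that acceleration enhances it (see also \cite{Cher25}). Nomura and Yoshida \cite{Nomu26} solved numerically the gap equation of the two-dimensional Gross-Neveu model in the Boulware state. The closest work is that of Metlitski, Fuertes and Sachdev \cite{Metl09} on the $O(N)$ model on an $n$-sheeted cone, whose limit $n\to\infty$ corresponds to the FR vacuum. They showed that the polarization generates a $\varphi^2$ coupling at the tip, and that near four dimensions its perturbative flow runs away for large $n$. The mechanism of the instability considered below is theirs. Ordering on such defects has also been found in holography \cite{Beli13,Yu26} and in lattice simulations \cite{Zhu26}.

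In the present paper we solve the problem for the large-$N$ quartic model in the geometry of \cite{SMT}, keeping the full nonlocal response of the fluctuations to the effective mass. We prove that the self-consistent FR vacuum exists and is unique at every coupling. At weak coupling we locate the threshold up to which the free-field VEVs hold, and we find the VEVs beyond it.

Section \ref{sec:Model} describes the model and the gap equation. In Section \ref{sec:phi2} we solve this equation and study the field squared. The energy density and the stress along the acceleration are considered in Section \ref{sec:EMT}, and Section \ref{sec:Conc} summarizes the results. Two appendices contain the estimates used in the main text.

\section{Self-interacting field in Rindler spacetime with compact dimensions}
\label{sec:Model}

The background has the line element
\begin{equation}
ds^2=\xi^2d\tau^2-d\xi^2-d\mathbf{x}^2 ,
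\end{equation}
where $\mathbf{x}$ covers $R^p\times(S^1)^q$ with $p+q=D-1$. Along a compact dimension of length $L_l$ the field acquires a phase $\tilde\alpha_l\in[-\pi,\pi]$, which includes the magnetic flux. The corresponding momenta are $k_l=(2\pi n_l+\tilde\alpha_l)/L_l$. The minimum of $\omega=\sqrt{\mathbf{k}^2+m^2}$ is attained at a momentum $\mathbf{k}_0$ and equals
\begin{equation}
\omega_0=\Big(m^2+\sum\nolimits_l\tilde\alpha_l^2/L_l^2\Big)^{1/2}.
\end{equation}
We assume $\omega_0>0$, use units with $\omega_0=1$, and put $\kappa^2=\omega^2-1$. The sum over transverse modes is written as
\begin{equation}
\int d\mu=\frac{1}{\prod_lL_l}\sum_{\mathbf{n}_q}\int\frac{d^pk}{(2\pi)^p},\qquad\omega\leq\Lambda .
\end{equation}
The cutoff $\Lambda>1$ preserves the Poincar\'e symmetry in the plane of the acceleration. It is needed for $D\geq3$, where the quartic model is an effective theory. For $D\leq2$ we allow $\Lambda=\infty$.

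Consider $N$ charged fields with the Lagrangian
\begin{equation}
\mathcal{L}=\partial_i\varphi^\dagger\partial^i\varphi-(m^2+V)\varphi^\dagger\varphi+NV\langle\varphi\varphi^\dagger\rangle_{\mathrm M}+\frac{NV^2}{2\lambda}.\label{Lag}
\end{equation}
Here $\langle\varphi\varphi^\dagger\rangle_{\mathrm M}$ is the Minkowskian VEV for one free field of mass $m$ on the same torus. Eliminating the auxiliary field $V$ gives the interaction $-\lambda(\varphi^\dagger\varphi)^2/2N$ and a mass counterterm. We work at $N=\infty$, where $V$ becomes a classical field fixed by its stationarity condition \cite{Mosh03}:
\begin{equation}
V=\lambda\left(\langle\varphi\varphi^\dagger\rangle-\langle\varphi\varphi^\dagger\rangle_{\mathrm M}\right).\label{Vdef}
\end{equation}
The field squared is taken per charged component. The Minkowski vacuum has $V=0$, so it is symmetric and $m$ is its effective mass.

By the FR vacuum we mean a static and transversely homogeneous solution of (\ref{Vdef}) whose fluctuations are in the ground state with respect to $\tau$. We allow a condensate $\langle\varphi_1\rangle=\sqrt N\psi(\xi)e^{i\mathbf{k}_0\cdot\mathbf{x}}$ with $\psi\geq0$.

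Let $x=\ln\xi$ and $U=\xi^2V$, and denote $\partial_x$ by a dot. The squared frequencies of a transverse mode form the spectrum of $A=-\partial_x^2+\omega^2\xi^2+U$. This mode contributes $A^{-1/2}(x,x)/2=\pi^{-1}\int_0^\infty g\,d\nu$ to the field squared, where $g(x)$ is the diagonal of the kernel of $(A+\nu^2)^{-1}$. For $V=0$ it is $g_0=I_\nu(\omega\xi)K_\nu(\omega\xi)$. We define the response of the fluctuations by
\begin{equation}
R[V]=\frac1\pi\int d\mu\int_0^\infty d\nu\,\delta g,\qquad\delta g=g-g_0 .
\end{equation}
The free-field result of \cite{SMT} is $\langle\varphi\varphi^\dagger\rangle-\langle\varphi\varphi^\dagger\rangle_{\mathrm M}=-w$, with
\begin{equation}
w(\xi)=\frac1{2\pi}\int d\mu\int_0^\infty dy\,\frac{K_0(2\omega\xi\cosh y)}{y^2+\pi^2/4}\leq\frac1{2\pi}\int d\mu\,K_0(2\omega\xi).\label{w}
\end{equation}

Let $X=L^2(\xi d\xi)$, with scalar product $(\cdot,\cdot)$. Let $H=-\xi^{-1}\partial_\xi\xi\partial_\xi+1$ be the radial part of $-\Delta+1$ in the plane, so that $(f,Hf)=\int(\dot f^2+\xi^2f^2)dx$. The FR vacuum is determined by
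\begin{equation}
V=\lambda\left(-w+R[V]+\psi^2\right),\qquad H+V\geq0,\qquad(H+V)\psi=0 .\label{gap}
\end{equation}
The inequality states that no mode has an imaginary frequency. Solutions are sought with $V+\lambda w\in X$ and $(\psi,H\psi)<\infty$.

\section{VEV of the field squared}
\label{sec:phi2}

We begin with an arbitrary coupling.

\medskip
(I) \emph{For every $\lambda>0$ the system (\ref{gap}) has exactly one solution. If $p=0$, then $H+V$ is strictly positive and $\psi=0$.}
\medskip

Let $\mathcal C$ be the set of potentials with $V+\lambda w\in X$ and $H+V\geq0$. It is closed and convex. It is not empty, since it contains the restriction of $-\lambda w$ to a small neighborhood of $\xi=0$. These potentials are form-compact relative to $H$. Hence either $H+V$ is strictly positive, or zero is a simple isolated eigenvalue with a bounded positive eigenfunction $\psi_0$.

With $H_{\nu\kappa}=H+\kappa^2+\nu^2/\xi^2$ and $B=B(V)=H_{\nu\kappa}^{-1/2}VH_{\nu\kappa}^{-1/2}$, define
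\begin{equation}
J[V]=\frac1\pi\int d\mu\int_0^\infty d\nu\,\mathrm{Tr}\left[B-\ln(1+B)\right]+\frac{\|V+\lambda w\|^2}{2\lambda}.
\end{equation}
Appendix \ref{sec:A} shows that the Hilbert-Schmidt norm of $B$ is bounded and square integrable over the modes. It also shows that $1+B\geq c>0$ in the strictly positive case, and that
\begin{equation}
1+B\geq c\min(1,\nu+\kappa^2)\label{low}
\end{equation}
when there is a zero mode. Thus $J$ is finite on $\mathcal C$. Its first term is nonnegative, convex and, by Fatou's lemma, lower semicontinuous. Its second term is strictly convex and coercive. Therefore $J$ has a unique minimizer in $\mathcal C$.

By convexity, a one-sided derivative in an admissible direction $v\in X$ can be taken under the integral. For the first term it is
\begin{equation}
\frac1\pi\int d\mu\int_0^\infty d\nu\,\mathrm{Tr}\left[B(1+B)^{-1}B(v)\right]=-(R[V],v).\label{der}
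\end{equation}
This is a bounded functional of $v$ if $H+V$ is strictly positive. For $p\geq1$ it is bounded in the presence of a zero mode as well, because $1/(\nu+\kappa^2)$ is locally integrable with respect to $d\nu\,d^pk$. In these cases $j=V/\lambda+w-R[V]$ belongs to $X$, and $V$ is the minimizer if and only if
\begin{equation}
(j,V'-V)\geq0\quad\text{for all }V'\in\mathcal C .\label{VI}
\end{equation}

If $H+V$ is strictly positive, all directions are admissible and $j=0$. If it has a zero mode, first-order perturbation theory shows that every $v$ with $(\psi_0^2,v)>0$ is admissible. Then $j$ is a nonnegative multiple of $\psi_0^2$. In both cases (\ref{gap}) holds with $\psi^2=j$. Conversely, every solution of (\ref{gap}) obeys (\ref{VI}), since $(\psi^2,V'-V)=(\psi,(H+V')\psi)\geq0$.

It remains to exclude a zero mode for $p=0$. We insert the trial function $f=\psi_0\min(1,\xi^\nu)$ into
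\begin{equation}
g(x)=\sup_f\frac{f(x)^2}{(f,(H_{\nu\kappa}+V)f)}.\label{sup}
\end{equation}
For $\kappa=0$ and small $\nu$ the denominator is $O(\nu)$, so $g\geq c/\nu$ on $1\leq\xi\leq2$. The mode $\kappa=0$ has positive weight when $p=0$. Hence $R[V]$ diverges, and $V$ is not a solution. Nor is $V$ the minimizer, because (\ref{der}) equals $-\infty$ when $v$ is the characteristic function of $[1,2]$. This proves (I). The divergence is the analogue of the one that forbids the breaking of a continuous symmetry in $1+1$ dimensions \cite{Cole73}.

At fixed $\Lambda$ and small $\lambda$ we have $J[V]\leq J[-\lambda w]=O(\lambda^2)$, so $V/\lambda+w\to0$ in $X$. For $D\leq2$ this recovers the free-field VEV without any cutoff.

For $D\geq3$, which we assume from now on, the limits of small coupling and large cutoff do not commute. Put $\ell=\ln\Lambda$ and
\begin{equation}
b=\int\frac{d\mu}{4\pi\omega^2}\approx
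\begin{cases}
\ell/8\pi^2,&D=3,\\[3pt]
\dfrac{2\Lambda^{D-3}}{(4\pi)^{\frac{D+1}2}(D-3)\Gamma(\frac{D-1}2)},&D\geq4 .
\end{cases}
\end{equation}
The product $\varepsilon=\lambda b$ is the loop parameter of the Minkowskian theory. We let $\Lambda\to\infty$ at fixed $m$, $L_l$ and $\tilde\alpha_l$, with $\lambda$ depending on $\Lambda$ so that $\varepsilon\to0$. The theory is then weakly coupled at all scales below the cutoff. The FR vacuum, however, is governed by the larger parameter $\gamma$ and its critical value $\gamma_c$:
\begin{equation}
\gamma=\lambda b\ell,\qquad\gamma_c=\begin{cases}3\pi^2/2,&D=3,\\6,&D\geq4 .\end{cases}\label{gc}
\end{equation}

\medskip
(II) \emph{If $\limsup\gamma<\gamma_c$, then $\psi=0$ for large $\Lambda$, and}
\begin{equation}
\langle\varphi\varphi^\dagger\rangle-\langle\varphi\varphi^\dagger\rangle_{\mathrm M}\to-w|_{\Lambda=\infty}.
\end{equation}

(III) \emph{If $\liminf\gamma>\gamma_c$ and $p\geq1$, then $\psi\neq0$ for large $\Lambda$, and}
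\begin{equation}
\lambda\left(\langle\varphi\varphi^\dagger\rangle-\langle\varphi\varphi^\dagger\rangle_{\mathrm M}\right)\to\Psi^2(\xi).\label{phi2}
\end{equation}
\emph{Here $\Psi$ is the unique positive solution of}
\begin{equation}
\Psi''+\frac{\Psi'}{\xi}=\omega_0^2\Psi+\Psi^3,\qquad\lim_{\xi\to0}\xi\Psi=1,\qquad\Psi(\infty)=0 .\label{Psi}
\end{equation}
\emph{Both limits are uniform on compact subsets of $\xi>0$.}
\medskip

In the derivation, $C$ and $c$ are positive constants independent of $\Lambda$ and $\lambda$. We use the weights
\begin{equation}
\sigma=\min(1,\Lambda\xi)^{1/2},\qquad
W=\begin{cases}\Lambda^{D-3}\sigma,&\xi\leq1/\Lambda,\\ \xi^{3-D},&1/\Lambda\leq\xi\leq1,\\1,&\xi\geq1 .\end{cases}
\end{equation}
They obey $W\leq Cb\sigma$. The modes with $\omega\leq\omega_1$ have measure at most $C\omega_1^{D-1}$, and therefore
\begin{equation}
\xi^2\int d\mu\,e^{-\omega\xi}\left[1+(\omega\xi)^{-3/2}\right]\leq CW,\qquad\xi^2w\leq CW .\label{count}
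\end{equation}

The response is controlled by the following estimate, derived in Appendix \ref{sec:B}. Let $p\geq1$ and $H+V\geq0$, and suppose that $|U|\leq S\leq3\sigma$ for a function $S$ with $|\dot S|\leq DS$. Then
\begin{equation}
\xi^2|R[V]|\leq C\left[bS+\theta W+\ell\min(\xi,1)\right].\label{Rb}
\end{equation}
One can always take $\theta=1$. One can take $\theta\to0$ if $U\to0$ uniformly on an interval $(0,\xi_*)$ and $\xi/\xi_*\to0$, where $\xi_*=\infty$ is allowed. If $H+V\geq cH$, the last term in (\ref{Rb}) is absent and the estimate holds also for $p=0$.

The threshold comes from the distribution of $w$ over scales. Using $\int_0^\infty dy\,\cosh^{-2}y/(y^2+\pi^2/4)=1/3$ in (\ref{w}), we obtain the sum rule $\int\xi^2w\,dx=b/6$. Regard $d\Pi_\Lambda=6\xi^2w\,dx/b$ as a probability measure in the variable $t=1+x/\ell$. For $D=3$, the mode sum for $\xi^2w$ is a bounded Riemann sum that tends to $1/48\pi^2$ when $0<t<1$. Hence $\Pi_\Lambda$ tends to the uniform measure on $[0,1]$. For $D\geq4$, the bound (\ref{count}) and the exponential decay of $w$ show that $\Pi_\Lambda$ tends to the unit mass at $t=0$. In both cases $\int_{t<0}|t|\,d\Pi_\Lambda\to0$. The limiting measure $\Pi$ satisfies
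\begin{equation}
\inf_{F(1)=0}\frac{\int_0^1F'^2dt}{\int F^2d\Pi}=\frac{\gamma_c}6,\label{Ray}
\end{equation}
with minimizers $F=\cos(\pi t/2)$ and $F=1-t$, respectively.

To obtain (II), take $f$ with $(f,Hf)=1$. Then $|f|\leq1$ at $x=0$. For $x<0$ write $f=f|_{x=0}+\sqrt\ell\,F(t)$, so that $F(1)=0$ and $\int F'^2dt\leq1$. Such functions $F$ are equicontinuous and obey $F^2\leq1-t$. The region $x>0$ contributes $O(\lambda)$ to the next two integrals. Hence, uniformly in $f$,
\begin{equation}
\lambda\int\xi^2wf^2dx=\frac\gamma6\int F^2d\Pi+o(1)\leq\frac{\gamma}{\gamma_c}+o(1),\qquad\lambda\int Wf^2dx\leq C .
\end{equation}
Put $V_r=\lambda(r-w)$. For a small fixed $a>0$, it follows that $H+V_r\geq cH$ for every continuous $r$ with $\xi^2|r|\leq aW$.

We now apply (\ref{Rb}) with $S=C\lambda W$ and $\xi_*=\infty$, and find $\xi^2|R[V_r]|=o(W)$. So $r\mapsto R[V_r]$ maps this convex set of functions $r$ into itself. By Appendix \ref{sec:B}, the map is continuous and has relatively compact range for locally uniform convergence. The Schauder-Tychonoff theorem gives a fixed point. It solves (\ref{gap}) with $\psi=0$, and by (I) it is the FR vacuum. Since $\xi^2R=o(W)$, this proves (II).

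For (III) we take the larger set $\lambda\xi^2|r|\leq\sqrt\varepsilon\,\sigma$, on which $\xi^2|V_r|\leq2\sqrt\varepsilon\,\sigma$. Let $\psi_r\geq0$ minimize
\begin{equation}
(\psi,(H+V_r)\psi)+\frac\lambda2\int\psi^4\xi\,d\xi .
\end{equation}
This functional is coercive, weakly lower semicontinuous and strictly convex in $\psi^2$. Thus $\psi_r$ exists, is unique and depends continuously on $r$. Put $V=V_r+\lambda\psi_r^2$. If $\psi_r=0$, minimality gives $H+V\geq0$. Otherwise $\psi_r$ is a positive zero mode of $H+V$, and the same inequality holds.

The function $\chi=\sqrt\lambda\,\xi\psi_r$ vanishes at both ends of the $x$ axis and obeys
\begin{equation}
\ddot\chi-2\dot\chi+\chi=(\xi^2+\xi^2V_r+\chi^2)\chi .\label{chi}
\end{equation}
At its maximum this gives $\chi^2\leq1+2\sqrt\varepsilon$. The logarithmic derivative $h=\dot\psi_r/\psi_r$ vanishes at $x=-\infty$ and obeys $\dot h\geq-2\sqrt\varepsilon\,\sigma-h^2$. For $\xi\leq1/\Lambda$, comparison gives $h\geq-8\sqrt\varepsilon\,\sigma\geq-1/2$, whence $\chi^2\leq2\Lambda\xi$. Therefore $|U|\leq3\sigma$ everywhere, and (\ref{Rb}) yields $\lambda\xi^2|R[V]|\leq C\varepsilon\sigma$. The map $r\mapsto R[V]$ again has a fixed point, which is the FR vacuum.

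Next we show that this solution has a condensate. Let $\xi_c=\Lambda^{-a}$ with small $a>0$. Suppose that, along a sequence of cutoffs, $\chi^2\leq\xi$ for all $\xi\leq\xi_c$. Put $S_0=\lambda W+\min(1,\xi/\xi_c)$. By (\ref{gap}) and (\ref{Rb}), any admissible bound $|U|\leq S$ implies the admissible bound
\begin{equation}
|U|\leq\min(3\sigma,\,CS_0+C\varepsilon S).
\end{equation}
Iteration gives $|U|\leq CS_0$, so $U\to0$ uniformly for $\xi\leq\xi_c^2$. Using (\ref{Rb}) once more, with $\xi_*=\xi_c^2$, we get
\begin{equation}
U=-\lambda\xi^2w+o(\lambda W)+O(\xi/\xi_c),\qquad\xi\leq\xi_c^3 .
\end{equation}
Rescale the minimizer in (\ref{Ray}) to the interval $0\leq t\leq1-3a$, and extend it by $1$ to the left and by $0$ to the right. For $f=\sqrt\ell\,F$ we find
\begin{equation}
(f,(H+V)f)=\int F'^2dt-\frac\gamma6\left[\int F^2d\Pi+o(1)\right]+o(1).
\end{equation}
This is negative for small $a$, which contradicts $H+V\geq0$. Hence, for every large $\Lambda$, the function $\Psi_\Lambda=\sqrt\lambda\,\psi$ exceeds $\xi^{-1/2}$ at some point $\xi_1\leq\xi_c$.

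This lower bound propagates away from the horizon. Consider $u=a_1(\xi^{-s}-\xi_2^{-s})$ on an interval with right end $\xi_2$. Suppose that $\xi^2(1+V_r+u^2)<s^2$ there, and that $u\leq\Psi_\Lambda$ at the left end. Then $u\leq\Psi_\Lambda$ throughout. Indeed, at a maximum of $u/\Psi_\Lambda$ exceeding $1$ we would have
\begin{equation}
s^2\leq\ddot u/u\leq\ddot\Psi_\Lambda/\Psi_\Lambda=\xi^2(1+V_r+\Psi_\Lambda^2)<s^2 .
\end{equation}
The choice $s=a_1=1/2$, $\xi_2=1/4$ gives $\Psi_\Lambda\geq\xi^{-1/2}/2-1$ for $\xi\geq\xi_1$.

By the upper bound on $\chi$, a subsequence of $\Psi_\Lambda$ converges locally, together with its first derivative. The limit $\Psi$ solves the differential equation in (\ref{Psi}) and obeys $\xi^{-1/2}/2-1\leq\Psi\leq1/\xi$. We repeat the comparison for $\Psi$ on $(0,\xi_2)$, with $s=1/4$, $a_1=\xi_2^{-3/4}/8$ and any $\xi_2<1/8$. The condition at the left end holds because $u/\Psi\to0$. Evaluating at $\xi_2/2$ shows that $\xi\Psi\geq c$ near the horizon.

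Now translate $x$ along a sequence on which $\xi\Psi$ approaches its lower limit as $\xi\to0$. This produces a solution of $\ddot\chi-2\dot\chi+\chi=\chi^3$ on the whole axis that attains a positive minimum. There $\chi^3\geq\chi$, so the lower limit is at least $1$, and $\xi\Psi\to1$. Finally, let $\Psi_1$ and $\Psi_2$ solve (\ref{Psi}). For every $a>0$ the function $(1+a)\Psi_1$ is a supersolution, and it bounds $\Psi_2$ by the maximum principle. Thus the solution is unique and the whole family converges. Since $V=\Psi_\Lambda^2+V_r$ and $V_r\to0$, this proves (III).

Let us compare the two regimes. Near the horizon the free-field polarization is negative and proportional to $\xi^{1-D}$ \cite{SMT}. The limiting VEV (\ref{phi2}) instead behaves as
\begin{equation}
\langle\varphi\varphi^\dagger\rangle-\langle\varphi\varphi^\dagger\rangle_{\mathrm M}\approx\frac1{\lambda\xi^2},\qquad\omega_0\xi\ll1,
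\end{equation}
for every $D\geq3$. For small accelerations $\Psi$ is asymptotic to a multiple of $K_0(\omega_0\xi)$. The polarization is then positive and proportional to $e^{-2\omega_0\xi}/\xi$, whereas the free-field one is negative and proportional to $e^{-2\omega_0\xi}/\xi^{p/2+1}$. The lengths and fluxes enter (\ref{phi2}) only through $\omega_0$.

For $D=3$ the threshold (\ref{gc}) reads
\begin{equation}
\lambda\ln^2(\Lambda/\omega_0)=12\pi^4 .\label{thr}
\end{equation}
At weak coupling it is reached long before the Landau pole, which requires $\lambda\ell\approx8\pi^2$. As a check, consider the leading terms of the flow found in \cite{Metl09} for the coupling at the tip of the cone. For $n\to\infty$ and in our normalization, the beta function of the rescaled coupling $\hat c$ is $\hat c^2+\lambda/48\pi^2$. The solution that vanishes at the scale $\Lambda$ diverges at the scale $\omega_0$ precisely when (\ref{thr}) holds.

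\section{Mean energy-momentum tensor}
\label{sec:EMT}

We consider the components in the plane of the acceleration, for which the cutoff is covariant. The tensor is divided by the number $2N$ of real components. At $\lambda=0$ it then coincides with the tensor of \cite{SMT}, denoted here by $\langle T_i^k\rangle_{\mathrm{free}}$. The curvature coupling $\zeta$ enters only through the improvement term. By the conservation equation
\begin{equation}
\langle T_0^0\rangle=\partial_\xi\left(\xi\langle T_1^1\rangle\right),\label{cons}
\end{equation}
it is enough to find the normal stress.

Put $P^2=\nu^2+\omega^2\xi^2$ and $Q=P^2+U$. In the integral over $\nu$, the squares of $\partial_\tau\varphi$ and $\partial_x\varphi$ are represented by $-\nu^2g$ and $-(1-\dot g^2)/4g$, up to contact terms independent of $V$. The Lagrangian (\ref{Lag}) then gives
\begin{align}
\xi^2\left(\langle T_1^1\rangle-\langle T_1^1\rangle_{\mathrm{free}}\right)={}&\frac12\left[(\xi^2+U)\psi^2-\dot\psi^2\right]-\frac{U^2}{4\lambda\xi^2}-\frac{Uw}2\notag\\
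&-\zeta\partial_x(R+\psi^2)+\frac1{2\pi}\int d\mu\int_0^\infty d\nu\,Y,\label{T11}
\end{align}
where
\begin{equation}
Y=Q\,\delta g+\frac{1-\dot g^2}{4g}-\frac{1-\dot g_0^2}{4g_0}.
\end{equation}
The counterterm in (\ref{Lag}) has removed $Ug_0$ from $Y$ and produced the term $-Uw/2$. No finite term proportional to $V$ is to be added. Indeed, for constant $V$ and large $\xi$ one has $Y\approx\sqrt Q-P-U/2P$, which gives the Lorentz invariant vacuum stress.

We estimate the last term of (\ref{T11}) after smearing with a smooth function of compact support in $\xi>0$. Appendix \ref{sec:B} gives a majorant $E$ of $|\delta g|$ whose integral over the modes obeys the bound (\ref{Rb}). For $P$ larger than a fixed $P_1$, it also gives $E=O(P^{-3})$ and $|\delta\dot g|\leq CPE$. The uniform expansions of the Bessel functions \cite{Abra} give $2Pg_0=1+O(P^{-2})$ and $\dot g_0,\ddot g_0=O(1/P)$. Hence $Q-1/(4gg_0)=O(1)$, and
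\begin{equation}
Y=-\frac{\dot g_0}{2g_0}\,\delta\dot g+O(E).
\end{equation}
After an integration by parts, the first term is also $O(E)$.

For $P\leq P_1$ we use the logarithmic derivative $\beta$ defined in Appendix \ref{sec:B}, and write
\begin{equation}
Y=\left[1-(\beta+\beta_0)g_0\right]\delta\beta+(Q-\beta^2)\,\delta g .
\end{equation}
The coefficients and $\delta\beta$ are bounded. In case (II) we also have $\delta\beta\to0$ by (\ref{ode}), because $U\to0$ and $\beta>0$ from the support onward. It follows that the smeared mode integral in (\ref{T11}) tends to zero in case (II) and is $O(b)$ in case (III).

In case (II) we have $\psi=0$, $R\to0$ and $U=O(\lambda)$ on the support, so the whole of (\ref{T11}) tends to zero. The energy density and the normal stress, measured from their Minkowskian values, therefore tend to those of \cite{SMT}.

In case (III) we multiply (\ref{T11}) by $\lambda$ and use $\lambda b\to0$. Together with (\ref{cons}), this gives the following limits in the sense of distributions on $\xi>0$:
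\begin{align}
\lambda\left(\langle T_0^0\rangle-\langle T_0^0\rangle_{\mathrm M}\right)&\to\frac12\left(\omega_0^2\Psi^2+\Psi'^2\right)+\frac{\Psi^4}4-\zeta(\Psi^2)'',\notag\\
\lambda\left(\langle T_1^1\rangle-\langle T_1^1\rangle_{\mathrm M}\right)&\to\frac12\left(\omega_0^2\Psi^2-\Psi'^2\right)+\frac{\Psi^4}4-\frac\zeta\xi(\Psi^2)'.\label{Tlim}
\end{align}
Near the horizon these limiting expressions reduce to
\begin{equation}
\langle T_0^0\rangle-\langle T_0^0\rangle_{\mathrm M}\approx-3\left(\langle T_1^1\rangle-\langle T_1^1\rangle_{\mathrm M}\right)\approx\frac{3(1-8\zeta)}{4\lambda\xi^4},\qquad\zeta\neq\frac18 .
\end{equation}
For minimal coupling the energy density is positive, opposite in sign to that of the free field. For conformal coupling in $D=3$, the free-field value $-1/(480\pi^2\xi^4)$ is replaced by $-1/(4\lambda\xi^4)$.

\section{Conclusion}
\label{sec:Conc}

We have studied the FR vacuum of a self-interacting charged scalar field with toroidally compact dimensions, in the large-$N$ limit. The gap equation (\ref{gap}) is equivalent to a convex minimization problem and has a unique solution at every coupling. Compactifying all transverse dimensions prevents condensation.

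For $D\geq3$, a small loop parameter does not ensure that the free-field VEVs apply. They are recovered below the threshold (\ref{gc}). Above it, and for $p\geq1$, the VEVs are given by (\ref{phi2}) and (\ref{Tlim}). They are then of order $1/\lambda$ at every fixed distance from the horizon, and they depend on the cutoff only through the condition for being above the threshold.

These results concern static, transversely homogeneous states with $\omega_0>0$ at $N=\infty$. We have not determined the limiting profile above the threshold for $p=0$, or whether a condensate appears at strong coupling for $D=2$ and $p=1$. The transverse stresses, for which the cutoff is not covariant, and the $1/N$ corrections also remain open.

\appendix

\section{Bounds for the variational problem}
\label{sec:A}

The kernel $I_\nu(\omega\xi_<)K_\nu(\omega\xi_>)$ of $H_{\nu\kappa}^{-1}$ is positive and decreases with $\nu$. Its values at integer $\nu$ are the angular Fourier coefficients of $K_0(\omega|\mathbf y-\mathbf y'|)$, where $\mathbf y,\mathbf y'\in R^2$ have lengths $\xi,\xi'$. We bound the integral over $\nu$ by the sum over integers. Parseval's identity and Young's inequality then give
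\begin{align}
\sup_\nu\|B(v)\|_{\mathrm{HS}}^2+\int_0^\infty d\nu\,\|B(v)\|_{\mathrm{HS}}^2&\leq C\int d^2y\,d^2y'\,|v(\xi)v(\xi')|K_0^2(\omega|\mathbf y-\mathbf y'|)\notag\\
&\leq C\|v\|^2/\omega^2 .
\end{align}
This is integrable with respect to $d\mu$. It covers $v=w$ except when $D=2$ and $\Lambda=\infty$. In that case both $w(\xi)$ and $\int d\mu\,K_0^2(\omega\xi)$ are bounded by $Ce^{-\xi}/\xi$, so the double integral still converges after summation over the modes.

Form-compactness gives $H_{\nu\kappa}+V\geq H_{\nu\kappa}/2-C$. Consequently, a bound $H_{\nu\kappa}+V\geq s$ with $0<s\leq1$ implies $1+B\geq cs$. This settles the strictly positive case.

If there is a zero mode, put $f=\psi_0u$. Then
\begin{equation}
(f,(H_{\nu\kappa}+V)f)=\int\psi_0^2\left[\dot u^2+(\nu^2+\kappa^2\xi^2)u^2\right]dx .\label{gs}
\end{equation}
For $x\leq0$ the function $\psi_0$ is bounded above and below by positive constants. Moreover,
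\begin{equation}
\int_{-\infty}^x(\dot u^2+\nu^2u^2)\,dx'\geq\nu u(x)^2 .\label{half}
\end{equation}
So (\ref{gs}) is at least $c\nu\int_0^1f^2\xi\,d\xi$. The spectral gap above $\psi_0$ gives
\begin{equation}
\|f\|^2\leq C(f,(H+V)f)+C\int_0^1f^2\xi\,d\xi .
\end{equation}
Hence $H_{\nu\kappa}+V\geq c\min(1,\nu)+\kappa^2$, which implies (\ref{low}).

\section{Estimates for the radial Green function}
\label{sec:B}

Here we derive (\ref{Rb}) under the assumptions stated with it. Put $z=\omega\xi$, $P^2=\nu^2+z^2$, $Q=P^2+U$ and $P_0=2D+6$. Let $f_+>0$ be the solution of $\ddot f=Qf$ that decays at $x=+\infty$, and let $\beta=-\dot f_+/f_+$. Its value for $U=0$ is denoted by $\beta_0$, and $\delta\beta=\beta-\beta_0$. The logarithmic derivative of any positive solution is bounded by $C(1+P)$, since otherwise the solution would vanish within a unit distance.

The Wronskian formula for the Green function gives $\dot g=1-2\beta g$. Together with $\dot\beta=\beta^2-Q$, this yields
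\begin{equation}
\delta\dot g=-2\beta\,\delta g-2g_0\,\delta\beta,\qquad\delta\beta(x)=\int_x^\infty dy\,U(y)\exp\left[-\int_x^y(\beta+\beta_0)\,dx'\right].\label{ode}
\end{equation}
Because $P$ increases with $x$, comparison gives $\beta_0\geq P$ and $g_0\leq1/P$. Where $P\geq P_0$, it also gives $\beta\geq P/2$. In that region $|\delta\beta|\leq S/P$, and $4S/P^3$ is a supersolution of the differential inequality for $|\delta g|$. We integrate from $x=-\infty$ if $\nu\geq P_0$, and from the point $z=P_0$ if $\nu<P_0$. With $\hat x=\min(x,\ln(P_0/\omega))$, the result is
\begin{equation}
|\delta g(x)|\leq E\equiv\frac{4S}{P^3}+Ce^{-z}|\delta g(\hat x)|\,\mathbf 1_{\nu<P_0}.\label{E}
\end{equation}
For $z\leq P_0$ and $\nu<P_0$ this inequality is trivial. Since $\int_0^\infty d\nu/P^3=1/z^2$, the first term contributes $16bS$ to (\ref{Rb}).

To treat the second term, let $f_0$ solve $\ddot f_0=(\xi^2+U)f_0$ with $f_0(-\infty)=1$. It is positive because $H+V\geq0$. For $\xi\leq P_0$ we have $-C\leq\dot f_0/f_0\leq C\sigma$. For $\xi<1/\Lambda$ the upper bound follows from $\dot f_0/f_0\leq\int_{-\infty}^x(\xi^2+|U|)dx'$. In particular, $f_0(\hat x)/f_0(y)\leq\Lambda^C$ for $y\leq\hat x$.

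The identity (\ref{gs}) holds with $f_0$ in place of $\psi_0$, and we insert it into (\ref{sup}). Keeping only the interval $[\hat x-1,\hat x]$ gives the first of the following bounds, and (\ref{half}) gives the second:
\begin{equation}
g(\hat x)\leq\min\left(\frac C{\nu^2+\kappa^2\hat\xi^2},\ \frac{\Lambda^C}\nu\right),\qquad\hat\xi=e^{\hat x},\quad\nu<P_0 .\label{IR}
\end{equation}
The same bounds hold for $g_0$.

Consider first the modes with $\omega\leq2$. For $p\geq1$, those with $\kappa\leq s$ have measure at most $Cs$. The integral of (\ref{IR}) over them is therefore bounded by
\begin{equation}
\frac C{\min(\xi,1)}\int_0^{P_0}d\nu\,\min\left(\frac1\nu,\frac{\Lambda^C}{\sqrt\nu}\right)\leq\frac{C\ell}{\min(\xi,1)} .
\end{equation}
Multiplication by $\xi^2e^{-\xi}$ gives the last term in (\ref{Rb}).

For $\omega\geq2$ we have $\kappa\geq\omega/2$. For any $\nu_1\leq P_0$, (\ref{IR}) then gives
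\begin{equation}
\int_0^{\nu_1}d\nu\,|\delta g(\hat x)|\leq C\sqrt{\nu_1}\,(1+z^{-3/2}).
\end{equation}
Taking $\nu_1=P_0$ and using (\ref{count}), we obtain (\ref{Rb}) with $\theta=1$. If $H+V\geq cH$, then (\ref{sup}) gives $g\leq Cg_0\leq C/P$. In that case the modes with $\omega\leq2$ obey the same estimate as the others, for any $p$.

Suppose now that $|U|\leq\eta$ for $\xi\leq\xi_*$. Let $G$ and $G_0$ be the full kernels, so that $\delta g(x)=-\int G_0(x,y)U(y)G(y,x)dy$. We have $G_0\leq e^{-\nu|x-y|}/2\nu$, and $A\geq0$ gives $\nu^2\int G^2dy\leq g$. For $\nu_1\leq\nu<P_0$, the Cauchy-Schwarz inequality yields
\begin{equation}
|\delta g(\hat x)|\leq C(\nu_1)\left[\eta+(\xi/\xi_*)^{\nu_1}\right].
\end{equation}
We may therefore take $\theta=\sqrt{\nu_1}+C(\nu_1)[\eta+(\xi/\xi_*)^{\nu_1}]$ with arbitrarily small $\nu_1$. This completes the derivation of (\ref{Rb}).

Finally, we check the properties used in the fixed-point arguments, at fixed $\Lambda$. By (\ref{ode}) and (\ref{E}), the functions $R[V]$ are locally Lipschitz, uniformly in $V$, so they form a relatively compact set. If $U$ converges pointwise under the bound $3\sigma$, the resolvent identity gives convergence of $g$ for every $\nu>0$. Dominated convergence then gives convergence of $R$. The bounds (\ref{IR}), or $g\leq C/P$ in case (II), also show that $R=O(|\ln\xi|)$ as $\xi\to0$. At infinity $R=O(\xi^{-2})$ by (\ref{Rb}). Hence the fixed points satisfy $V+\lambda w\in X$, and (I) applies to them.

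\end{document}
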